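# A short proof of phaseless ℓ₂/ℓ₂ compressed sensing in sublinear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakos proved that an approximately $k$-sparse vector in $\mathbb R^n$ can be recovered up to sign, with the $\ell_2/\ell_2$ guarantee and with probability $1-o_n(1)$, from the magnitudes of $O(k\log n)$ linear measurements in time $O(k^{1+\gamma}\operatorname{polylog} n)$. We give a short, self-contained proof, with decoding time $O(k\log^2 n)$. One algebraic identity restores the signs of all measurements. One kind of hash table then locates and estimates the large coordinates. The probability estimates need only Markov's inequality and the union bound.

## 1. Introduction

Logarithms are to base 2, and $\|\cdot\|$ is the Euclidean norm. We write $x_S$ for the vector that agrees with $x$ on $S$ and is zero elsewhere. Let $\sigma_k(x)$ be the norm of $x$ after its $k$ entries of largest magnitude are set to zero.

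**Theorem 1.** *Let $n\ge16$ and $1\le k\le n$. There are a random matrix $\Phi\in\mathbb R^{m\times n}$ with $m=O(k\log n)$ and a decoder with worst-case running time $O(k\log^2 n)$ such that the following holds. For every fixed $x\in\mathbb R^n$, the decoder, given $\Phi$ and the entrywise magnitudes $|\Phi x|$, outputs a vector $\hat x$ satisfying*

$$\min\{\|x-\hat x\|^2,\ \|x+\hat x\|^2\}\le C\,\sigma_k(x)^2$$

*with probability at least $1-4/\log n$. Here $C$ is an absolute constant.*

This implies the main theorem of Nakos [1], which has time $O(k^{1+\gamma}\operatorname{polylog} n)$ for every constant $\gamma>0$ and success probability $1-o_n(1)$.

As in [1], measurements are nonadaptive and exact. Arithmetic operations have unit cost. The output and each column of $\Phi$ are stored as arrays of their nonzero entries.

### Previous proofs

The proof in [1] finds the large coordinates with ExpanderSketch [3], which rests on error-correcting codes, expanders and spectral clustering. It estimates their magnitudes with CountSketch [4], estimates the tail norm, and prunes the list. It then recovers the signs by community detection in a stochastic block model, and finally amplifies the success probability.

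The best later result we know is that of Li and Nakos [2]. They obtain the stronger $\ell_\infty/\ell_2$ guarantee with $O(k\log n)$ measurements, time $k\operatorname{polylog} n$ and failure probability $1/\operatorname{poly}(n)$. They also use ExpanderSketch and CountSketch, but replace community detection by comparisons with subsampled reference measurements. This requires two-sided bounds on the references and estimates for noisy phase differences. Since a reference may vanish, they also need a separate algorithm for exactly sparse signals, based on Prony's method and random graphs.

For ordinary linear measurements, Nakos and Song [5] give a non-iterative $\ell_2/\ell_2$ scheme with the optimal $O(k\log(n/k))$ rows, time $O(k\log^2(n/k))$ and stated success probability $9/10$. It has four stages: tail estimation, tree search, pruning and set query.

### What is new, and what is borrowed

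Our contribution is a complete proof of Theorem 1 that invokes no heavy-hitters, sparse-recovery, coding or random-graph theorem. It has two parts.

1. **Signs are restored exactly, before decoding starts** (Section 2). Composing phase retrieval with a linear sketch was proposed by Iwen, Viswanathan and Wang [6] and by Yapar, Pohl and Boche [7]. Reference measurements and polarization are also well known [2, 7, 8]. We use a single dense random reference, independent of the sketch. It almost surely does not vanish on a nonzero signal, so there is no sign error to analyze and no separate sparse case.

2. **The remaining linear problem is solved from scratch** (Section 3). We search a tree of CountSketch tables [4, 9]. From Nakos and Song [5] we take two ideas: a tree of degree about $\log n$, and continuous weights that bound the expected *energy* of the missed coordinates. We combine these with the familiar rule of keeping a fixed number of best nodes per level. This removes their tail estimation and branching-process analysis. Since $O(k\log n)$ rows are allowed, their pruning and set-query stages are unnecessary too.

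Section 4 records some extensions that are not needed for Theorem 1.

## 2. Restoring the signs

A *weight* is a random variable uniform on $[-2,-1]\cup[1,2]$. It has mean zero, magnitude between 1 and 2, and density at most $1/2$.

Let $A$ be a real matrix with rows $A_1,\dots,A_M$. Let $w\in\mathbb R^n$ have independent weights as entries, chosen independently of $A$. Define $\Phi$ to have the $2M+1$ rows

$$w,\qquad A_j,\qquad w+A_j\qquad(1\le j\le M).$$

Fix $x$, and put $a=\langle w,x\rangle$ and $z=Ax$. We observe $|a|$, $|z_j|$ and $|a+z_j|$.

If $a=0$, output $0$. This is correct for $x=0$, and it happens with probability zero for $x\neq0$. Otherwise compute, for every $j$,

$$\frac{|a+z_j|^2-|a|^2-|z_j|^2}{2|a|}=\operatorname{sgn}(a)\,z_j. \tag{1}$$

In time $O(M)$ we have obtained $Ax'$, where $x'=\operatorname{sgn}(a)\,x$. The vector $x'$ is independent of $A$, and $\sigma_k(x')=\sigma_k(x)$. Conditioning on $w$, we see that Theorem 1 follows from its linear version.

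**Proposition 2.** *For $n,k$ as in Theorem 1, there are a random matrix $A$ with $O(k\log n)$ rows and a decoder with worst-case time $O(k\log^2 n)$ such that, for every fixed $x\in\mathbb R^n$, the decoder maps $Ax$ to a vector $\hat x$ with $\|x-\hat x\|^2\le C\sigma_k(x)^2$ with probability at least $1-4/\log n$.*

## 3. Proof of Proposition 2

### The scheme

Set

$$B=512k,\qquad r=\lceil\log\log n\rceil,\qquad d=2^r,\qquad D=\lceil(\log n)/r\rceil,\qquad s=\lceil\log n\rceil .$$

Then $r\ge2$, $\ \log n\le d<2\log n$, $\ D\le d$, and $Dr\le2\log n$.

Index the coordinates by $0,\dots,n-1$, each written with $D$ digits in base $d$. For $0\le\ell\le D$, group the indices by their first $\ell$ digits, and call the groups the *blocks of level $\ell$*. The blocks form a tree in which each node has at most $d$ children. The root contains all indices, and the blocks of level $D$ are singletons.

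A *table* at level $\ell$ assigns a uniformly random bucket $h(I)\in\{1,\dots,B\}$ to each block $I$ of that level, and a weight $g_i$ to each index $i$. All these choices are independent. The table makes one linear measurement per bucket, namely the sum of $g_ix_i$ over the indices of all blocks in that bucket. The measurement of the bucket containing $I$ is thus

$$Y(I)=\sum_{J:\,h(J)=h(I)}\ \sum_{j\in J}g_jx_j .$$

The matrix $A$ consists of the following independent tables:

- $2r-1$ *search tables* at each level $1,\dots,D$;
- $2s-1$ *estimation tables* at level $D$.

The *score* of a block $I$ is the median of $|Y(I)|$ over the search tables of its level.

**Decoder.**

1. Start with the root. For $\ell=1,\dots,D$, the *candidates* are the children of the blocks kept at level $\ell-1$. Keep the $3B$ candidates of highest score, or all of them if there are fewer. Break ties by index. Let $L$ be the set of indices kept at level $D$.
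2. For $i\in L$, let $\hat x_i$ be the median of $Y(\{i\})/g_i$ over the estimation tables. For $i\notin L$, let $\hat x_i=0$.

**Cost.** The number of rows is $B\,(D(2r-1)+2s-1)=O(B\log n)$. Each column has exactly one nonzero entry per table, so buckets and weights can be looked up in constant time. Each level has at most $3Bd$ candidates. With linear-time selection, decoding takes time $O(D\cdot Bd\cdot r+Bs)=O(B\log^2n)$.

### One table

Fix $x$. Let $H$ be the set of indices of its $k$ entries of largest magnitude, and put

$$\sigma=\sigma_k(x),\qquad \tau=\sigma\sqrt{512/B}.$$

The decoder does not need to know these numbers.

Call a block $I$ *light* if $\|x_I\|^2\le\sigma^2/B$. Each level has at most $2B$ blocks that are not light: at most $k$ of them meet $H$, and at most $B$ avoid $H$.

We use Markov's inequality in this form: if $X\ge0$ and $\mathbb EX\le pc$, then $\Pr[X>c]\le p$. It also holds for $c=0$, so the case $\sigma=0$ needs no separate treatment.

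**Lemma 3.** *Fix a block $I$ and draw one table at its level.*

*(a) If $I$ is light, then $\Pr[\,|Y(I)|>\tau\,]\le1/32$.*

*(b) If $I=\{i\}$, then $\Pr[\,|Y(I)/g_i-x_i|>\tau\,]\le1/32$.*

*(c) If $i\in I$ and $x_i\ne0$, then $\Pr[\,|Y(I)|\le\tau\,]\le\tau/|x_i|$.*

*Proof.* Let $U=\sum_{j\in I}g_jx_j$, and let $V$ be the contribution to $Y(I)$ of the indices outside $I\cup H$. Each index outside $I$ lands in the bucket of $I$ with probability $1/B$. Hence $Y(I)=U+V$ except with probability at most $k/B\le1/64$. The weights are independent, centered and at most 2 in magnitude, so

$$\mathbb EV^2\le4\sigma^2/B,\qquad \mathbb E(U+V)^2\le4\|x_I\|^2+4\sigma^2/B.$$

Note that $8\sigma^2/B=\tau^2/64$. If $I$ is light, Markov's inequality gives $\Pr[|U+V|>\tau]\le1/64$, which proves (a).

Likewise $\Pr[|V|>\tau]\le1/64$. For $I=\{i\}$ we have $|(U+V)/g_i-x_i|=|V/g_i|\le|V|$, which proves (b).

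For (c), condition on everything except $g_i$. The event $|Y(I)|\le\tau$ confines $g_i$ to an interval of length $2\tau/|x_i|$, and the density of $g_i$ is at most $1/2$. ∎

We also need the usual bound for medians. Suppose each of $2t-1$ independent variables lies outside a given interval with probability at most $p$. If their median lies outside the interval, then at least $t$ of them do. This has probability at most

$$\binom{2t-1}{t}p^t\le(4p)^t. \tag{2}$$

### The decoder succeeds

**Step 1: every candidate with score above $\tau$ is kept.** By Lemma 3(a) and (2), a fixed light block has score above $\tau$ with probability at most $8^{-r}=d^{-3}$.

The candidates at level $\ell$ depend only on the tables of earlier levels. So the expected number of light candidates at level $\ell$ with score above $\tau$ is at most $3Bd\cdot d^{-3}$. By Markov's inequality, there are more than $B$ of them with probability at most $3/d^2$.

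There are $D\le d$ levels, each with at most $2B$ blocks that are not light. Hence, except with probability $3/d$, every level has at most $3B$ candidates with score above $\tau$, and all of these are kept.

**Step 2: the search loses little energy.** Call an index *unlucky* if one of the blocks containing it at levels $1,\dots,D$ has score at most $\tau$. Scores are defined whether or not the decoder visits the block. On the event of Step 1, induction on the level shows that every index that is not unlucky belongs to $L$.

If $|x_i|>32\tau$, then Lemma 3(c), (2) and $r\ge2$ give

$$\Pr[i\text{ is unlucky}]\le D\Big(\frac{4\tau}{|x_i|}\Big)^r=\frac{D}{d^3}\Big(\frac{32\tau}{|x_i|}\Big)^r\le\frac{(32\tau)^2}{d^2\,x_i^2}.$$

Let $Z$ be the sum of $x_i^2$ over the unlucky $i\in H$ with $|x_i|>32\tau$. The factors $x_i^2$ cancel in the expectation, so $\mathbb EZ\le k(32\tau)^2/d^2$. Thus $Z\le k(32\tau)^2$ except with probability $1/d^2$.

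The indices $i\in H$ with $|x_i|\le32\tau$ have total energy at most $k(32\tau)^2$ as well. When the bound on $Z$ and the event of Step 1 both hold, we therefore have

$$\|x_{H\setminus L}\|^2\le2048\,k\tau^2. \tag{3}$$

**Step 3: the estimates are accurate.** By Lemma 3(b) and (2), the median estimate of a fixed coordinate errs by more than $\tau$ with probability at most $8^{-s}\le n^{-3}$. Take a union bound over all $n$ coordinates. Except with probability $n^{-2}$,

$$|\hat x_i-x_i|\le\tau\qquad\text{for all }i\in L. \tag{4}$$

**Conclusion.** Both (3) and (4) hold except with probability $3/d+1/d^2+1/n^2\le4/\log n$. When they hold, since $|L|\le3B$ and $k\tau^2=\sigma^2$,

$$\|x-\hat x\|^2\le\sigma^2+\|x_{H\setminus L}\|^2+|L|\tau^2\le(1+2048+1536)\,\sigma^2 .$$

This proves Proposition 2, and with it Theorem 1. ∎

## 4. Extensions

### Approximation factor $1+\varepsilon$

*For $0<\varepsilon\le1$, Proposition 2 and Theorem 1 hold with $C=1+\varepsilon$, using $O(\varepsilon^{-1}k\log n)$ rows and time $O(\varepsilon^{-1}k\log^2n)$.*

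The proofs of (3) and (4) work for every $B\ge512k$. Choose $B=O(k/\varepsilon)$ with $2058\cdot512\,k/B\le\varepsilon$, so that $2058\,k\tau^2\le\varepsilon\sigma^2$. Output $\hat x_S$, where $S$ consists of the $2k$ indices of $L$ with the largest $|\hat x_i|$, or $S=L$ if $|L|\le 2k$.

Assume (3) and (4), and let $R=(H\cap L)\setminus S$. A standard exchange argument shows that

$$\|x_R\|^2\le\|x_{S\setminus H}\|^2+8k\tau^2 .$$

Indeed, if $R\ne\emptyset$, then $|S|=2k$, so $|S\setminus H|\ge k+|R|\ge2|R|$. Put $\mu=\min_{j\in S\setminus H}|x_j|$. By (4), every $i\in R$ has $|x_i|\le\mu+2\tau$, and hence $x_i^2\le2\mu^2+8\tau^2$. Summing over $R$ gives the inequality. Therefore

$$\|x-\hat x_S\|^2\le2k\tau^2+\big(\sigma^2-\|x_{S\setminus H}\|^2\big)+\|x_R\|^2+\|x_{H\setminus L}\|^2\le\sigma^2+2058\,k\tau^2\le(1+\varepsilon)\sigma^2 .$$

### Complex signals

Li and Nakos [2] handle complex signals under an assumption on the phases of the large entries, and leave the general case open. Section 2 needs no such assumption.

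Add the rows $\sqrt{-1}\,w+A_j$ to $\Phi$. For nonzero $x\in\mathbb C^n$ we still have $a=\sum_i w_ix_i\ne0$ almost surely, and

$$|a+z_j|^2-|a|^2-|z_j|^2=2\operatorname{Re}(\bar az_j),\qquad |\sqrt{-1}\,a+z_j|^2-|a|^2-|z_j|^2=2\operatorname{Im}(\bar az_j).$$

So we obtain $A(\omega x)$, where $\omega=\bar a/|a|$ is independent of $A$. Write $\omega x=u+\sqrt{-1}\,v$ with $u,v$ real. Since $A$ is real, we know $Au$ and $Av$ and can decode them separately. Deleting the coordinates in $H$ from both vectors shows that

$$\sigma_k(u)^2+\sigma_k(v)^2\le\sigma_k(x)^2 .$$

Thus every $x\in\mathbb C^n$ is recovered up to a global phase with squared error at most $(1+\varepsilon)\sigma_k(x)^2$, with probability at least $1-8/\log n$. The number of rows and the time change only by constant factors.

### Smaller failure probability

Our failure probability is $o_n(1)$, as in [1], but it is larger than the $1/\operatorname{poly}(n)$ of [2]. That bound follows from Section 2 if one accepts the two black boxes used in both [1] and [2].

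Each is a linear sketch with $O(k\log n)$ rows and failure probability $1/\operatorname{poly}(n)$. ExpanderSketch [3] returns, in time $k\operatorname{polylog}n$, a list of $O(k)$ indices that contains every $i$ with $|x_i|>\sigma_k(x)/\sqrt k$. CountSketch [4] estimates each coordinate to within $\sigma_k(x)/\sqrt k$ in time $O(\log n)$.

Stack these two sketches as $A$, apply (1), and estimate the listed coordinates. The result satisfies $\min_\pm\|x\pm\hat x\|_\infty\le\sigma_k(x)/\sqrt k$. Its squared $\ell_2$ error is $O(\sigma_k(x)^2)$, because the list and $H$ together have $O(k)$ elements and all other coordinates contribute at most $\sigma_k(x)^2$. The proof of Theorem 1 does not use these black boxes.
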